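\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\O{\mathcal O}
\def\P{\mathcal P}
\def\HH{\mathcal H}
\def\e{\varepsilon}
\def\rk{\operatorname{rk}}
\def\ad{\operatorname{ad}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\title{Generating functions of planar Hamiltonian unfoldings:
a sharp order bound and an exact criterion for Abelian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\e^kM_k(t)$ be the leading term of the displacement map of a polynomial
unfolding of $df=0$, and let $r$ be the first Betti number of a typical fiber
of $f$. We prove that $M_k$ satisfies a Fuchs equation of order at most
$w(r,k)\le\exp(2\pi\sqrt{rk/3})$, the dimension of the degree $k$ part of the
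Lie algebra of $r$ generic vector fields on the line. The bound $w(r,k)$ is
attained for every odd $k$ and all large even $r$. We give a necessary and
sufficient condition for all generating functions along a loop to be Abelian
integrals. At a nondegenerate real center it says that the monodromy orbit of
the ovals is cut out by a single map to an affine curve. Finally, we construct
real centers for which the order of the equation is exponential in $\deg f$.
\end{abstract}

\section{Introduction}

Let $f\in\C[x,y]$ be a polynomial whose typical fiber $\Gamma=f^{-1}(t_0)$ is
connected, and put $r=\dim H_1(\Gamma,\C)$. We consider unfoldings
\begin{equation}\label{unf}
df=\e\omega_1+\e^2\omega_2+\cdots
\end{equation}
whose right-hand side is a one-form, polynomial in $x,y$ and analytic in $\e$.
A loop $l_0\subset\Gamma$ extends to a continuous family
$l(t)\subset f^{-1}(t)$. Unless it is the identity, the holonomy of
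(\ref{unf}) along $l_0$ has an expansion
$$\P_{l_0}(t)=t+\e^kM_k(t)+\cdots,\qquad M_k\not\equiv0 .$$
When the data are real and the $l(t)$ are ovals, the zeros of the
{\it generating function} $M_k$ control the limit cycles born from these ovals.

We write $\rk M_k$ for the dimension of the complex span of the branches of
$M_k$. We call $M_k$ an {\it Abelian integral} if
\begin{equation}\label{ab}
M_k(t)=\sum_jc_j(t)\int_{l(t)}\theta_j,\qquad c_j\in\C(t),
\end{equation}
with polynomial one-forms $\theta_j$.

Gavrilov and Iliev \cite{GI} attached to $l_0$ an abelian group
$H_1^{l_0}(\Gamma,\Z)$. Their main theorem has two conclusions. If this group
has finite rank and $M_k$ has moderate growth, then $M_k$ satisfies a Fuchs
equation of order at most that rank. If in addition the group injects into
$H_1(\Gamma,\Z)$, then $M_k$ is an Abelian integral, and their proof gives it
in the form (\ref{ab}).

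Gavrilov \cite{G} expressed $M_k$ through iterated integrals and deduced that
moderate growth always holds; see \cite{M1} for unfoldings nonlinear in $\e$.
Thus $\rk M_k$ is the least order of a Fuchs equation for $M_k$. He proved
$\rk M_k\le r^k$, more precisely a bound by the sum of the first $k$ Witt
numbers, and noted that $\rk M_k\le r$ in the examples known to him.
Marde\v si\'c, Novikov, Ortiz-Bobadilla and Pontigo-Herrera bounded the length
of the iterated integrals by the orbit depth \cite{M1}. They later showed that
this depth can be infinite, and gave a generating function of length three
\cite{M2}.

We sharpen both conclusions of \cite{GI}. The tool is the Lie algebra of $r$
generic vector fields on the line, studied by Kirillov and Kontsevich \cite{KK}
and by Molev \cite{Mo}. Let $w(r,k)$ be the dimension of its part of degree $k$.
\begin{itemize}
\item For $r\ge3$ we have $\rk M_k\le w(r,k)$, which is subexponential in $k$
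(Theorem \ref{main}). For large even $r$ the bound is attained if $k$ is odd,
and attained up to an additive constant depending on $k$ if $k$ is even
(Theorem \ref{sharp}).
\item All generating functions along $l_0$ are Abelian integrals if and only if
a reduced version $\HH$ of $H_1^{l_0}$ injects into homology
(Theorem \ref{main}).
\item For the ovals around a nondegenerate center, this happens if and only if
a morphism from $\Gamma$ to an affine curve contracts the monodromy orbit of
the oval, and the orbit spans its kernel in homology (Theorem \ref{center}).
\item For all large $d$ divisible by four, there is a real Hamiltonian of
degree $d$ with a nondegenerate center, and a real unfolding, with
$\rk M_k>1.6^d$ (Theorem \ref{real}). So neither $r$ nor any polynomial in
$\deg f$ bounds the order.
\end{itemize}
We do not obtain an explicit upper bound in terms of $\deg f$ alone.

A converse to the criterion of \cite{GI} is stated in \cite{M1}. It is deduced
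there from the assertion that depth greater than one always produces a
generating function of length two. That argument cannot cover all loops, since
iterated integrals of length two vanish on the third term of the lower central
series. Our proof is independent of it.

\section{Generating functions and vector fields on the line}

\subsection{The Lie algebra of generic vector fields}

Let $\C\{X_1,\dots,X_r\}$ be the ring of polynomials in the $X_i$ and their
derivatives, with the bracket $[P,Q]=PQ'-P'Q$. Let $L_{r,k}$ be the span of the
brackets of degree $k$ in the $X_i$, and put
$$w(r,k)=\dim L_{r,k},\qquad L_r=\prod_{k\ge1}L_{r,k}.$$
Substituting elements of a differential algebra for the $X_i$ respects
brackets. In particular, any $r$ elements of $L_r$ with independent linear
parts define an automorphism of $L_r$. Molev's theorem \cite{Mo} implies that
$w(r,k)$ is the number of words of length $k$ in the letters $1,\dots,r$ with
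exactly $k-1$ inversions. We need only the following facts.

\begin{lemma}\label{lie}
The map $\ad X_1$ is injective on $L_{r,k}$ for $k\ge2$. Moreover,
\begin{equation}\label{est}
w(r,k)\le\min\Big\{\exp\big(2\pi\sqrt{rk/3}\big),\ \big(4e(1+r/k)\big)^k\Big\}.
\end{equation}
\end{lemma}
{\bf Proof.} If $[X_1,P]=0$, then $(P/X_1)'=0$ and so $P\in\C X_1$.

Each monomial occurring in $L_{r,k}$ has degree $k$ and contains $k-1$
derivatives. Giving $X_i^{(j)}$ the weight $j+1$, we find for $u>0$
$$w(r,k)\le e^{2ku}\prod_{j\ge1}(1-e^{-ju})^{-r}\le\exp\big(2ku+\pi^2r/6u\big).$$
Minimizing in $u$ gives the first bound. Similarly, for $0<v<1/2$,
$$w(r,k)\le (2/v)^k\prod_{j\ge0}(1-2^{-j}v)^{-r}\le(2/v)^k(1-2v)^{-r},$$
and $2v=k/(k+r)$ gives the second. $\Box$

\begin{lemma}\label{jets}
Let $\Pi(t)$ be an analytic $r\times r$ matrix with $\det\Pi\not\equiv0$, and let
$V\subset\C\{X_1,\dots,X_r\}$ be a finite-dimensional subspace. Then there is
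$a\in\R[t]^r$ such that $P\mapsto P(\Pi a)$ is injective on $V$.
\end{lemma}
{\bf Proof.} Finitely many jets separate the elements of $V$. By Hermite
interpolation, there is $a\in\C[t]^r$ such that $\Pi a$ has these jets at
distinct points where $\det\Pi\ne0$. Injectivity is a Zariski open condition on
the coefficients of $a$, so it also holds for some real $a$. $\Box$

\subsection{The reduced monodromy representation}

Let $\Delta$ be the set of atypical values of $f$, and let
$\delta_1,\dots,\delta_r$ be free generators of $\pi=\pi_1(\Gamma,P_0)$. Let
$\O\subset\pi$ be the normal subgroup generated by the loops $g\,l_0$,
$g\in\pi_1(\C\setminus\Delta,t_0)$. Then $H_1^{l_0}(\Gamma,\Z)=\O/[\pi,\O]$.
We recall from \cite{GI} that $k$ and $M_k$ depend only on the free homotopy
class of the loop, and that the continuation $g_*M_k$ is the generating
function along $g\,l_0$.

Sending $\delta_i$ to $X_i$ defines a homomorphism $\log$ from $\pi$ to $L_r$
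with the Campbell--Hausdorff product. It identifies $H_1(\Gamma,\C)$ with
$L_{r,1}$. All ideals of $L_r$ below are understood to be closed.

\begin{definition}
Let $I\subset L_r$ be the ideal generated by $\log\O$, and put $\HH=I/[L_r,I]$.
Taking linear parts defines the canonical map $\HH\to H_1(\Gamma,\C)$. We
denote its rank by $s$ and put $q=r-s$. We denote by $E\subset H^1(\Gamma,\C)$
the annihilator of its image.
\end{definition}

Thus $s$ is the dimension of the span of the orbit in homology, and $\dim E=q$.
After renumbering, we choose $Y_1,\dots,Y_s\in\log\O$ so that
$X_1,\dots,X_q,Y_1,\dots,Y_s$ have independent linear parts. If $N$ is the ideal
generated by the $Y_j$, then $L_r=L_q\oplus N$. Hence, with $J=I\cap L_q$,
\begin{equation}\label{split}
I=N\oplus J,\qquad \HH=\C^s\oplus J/[L_q,J].
\end{equation}
Elements of $J$ have no linear part. Looking at terms of lowest degree, we see
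that {\it the canonical map is injective if and only if $J=0$.}

Let $\mathcal R$ be the ring of analytic germs at $t_0$. The next statement
writes holonomy maps as time-one flows, as is done in \cite{M2}.

\begin{proposition}\label{rho}
An unfolding $(\ref{unf})$ defines a continuous Lie homomorphism
$\rho:L_r\to\e\mathcal R[[\e]]$ with
$\rho(X_i)=\e\int_{\delta_i}\omega_1+O(\e^2)$. If $\P_{l_0}(t)=t+O(\e^k)$, then
$\rho(I)\subset\e^k\mathcal R[[\e]]$. The coefficient of $\e^k$ then defines a
linear map $\mu:\HH\to\mathcal R$ with $\mu(\log g\,l_0)=g_*M_k$. It vanishes on
the elements of $I$ without terms of degree $\le k$.
\end{proposition}
{\bf Proof.} The operators $h\mapsto h\circ\P_\gamma$, $\gamma\in\pi$, form a
representation of $\pi$ by automorphisms of $\mathcal R[[\e]]$ congruent to the
identity modulo $\e$. Write the operator of $\delta_i$ as
$\exp(\xi_i\partial_t)$ and put $\rho(X_i)=\xi_i$. The first term of $\xi_i$ is
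given by the Poincar\'e--Pontryagin formula. By the Campbell--Hausdorff formula,
the operator of $\gamma$ is $\exp(\rho(\log\gamma)\partial_t)$. Therefore
$\rho(\log g\,l_0)=\e^kg_*M_k+O(\e^{k+1})$. These logarithms generate $I$, and
each bracket raises the order in $\e$. $\Box$

\begin{lemma}\label{cramer}
Let $M$ be a multivalued function of moderate growth on $\C\setminus\Delta$.
Suppose that $g\,l_0\mapsto g_*M$ extends to a linear map $\mu$ on the span of
the orbit in $H_1(\Gamma,\C)$. Then $M$ has the form $(\ref{ab})$.

Furthermore, there are polynomial forms $\eta_1,\dots,\eta_q$ with
$\int_{l(t)}\eta_j\equiv0$ for which
$\Pi=(\int_{\delta_i}\eta_j)_{i,j\le q}$ satisfies $\det\Pi\not\equiv0$.
\end{lemma}
{\bf Proof.} This is the argument of \cite{GI}. Choose polynomial forms
$\theta_1,\dots,\theta_r$ giving a basis of $H^1(\Gamma,\C)$, with the first $s$
independent on the orbit. There are unique germs $c_j$ such that
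$\mu(\gamma)=\sum_{j\le s}c_j\int_\gamma\theta_j$ on the orbit. They are
single-valued by uniqueness, and rational by Cramer's rule and moderate growth.
Applying this to $M=\int_{l(t)}\theta_i$ for $i>s$, and clearing denominators,
gives the $\eta_j$. $\Box$

\subsection{Main result}

\begin{theorem}\label{main}
Let $f$ have connected typical fiber and let $l_0\subset\Gamma$ be any loop.
\begin{enumerate}
\item Every generating function $M_k$ satisfies a Fuchs equation of order at
most $s+w(q,k)$. If $r\ge3$, this number is at most $w(r,k)$.
\item All generating functions along $l_0$ are Abelian integrals if and only if
the canonical map $\HH\to H_1(\Gamma,\C)$ is injective.
\item If $f$ is real, $l_0$ is an oval and the canonical map is not injective,
then some real unfolding has a generating function which is not an Abelian
integral.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.} The condition in part 2 is strictly weaker than that of
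\cite{GI}. Take $f=y^2+x^3-x$ and let $l_0$ be the square of a vanishing loop.
Then $\pi/\O=(\Z/2)^2$, so $q=0$ and $J=0$. By Hopf's formula, however, the
kernel of $H_1^{l_0}(\Gamma,\Z)\to H_1(\Gamma,\Z)$ is $H_2(\pi/\O)=\Z/2$.

\vspace{2ex}\noindent
{\bf Proof.} 1. All branches of $M_k$ lie in $\mu(\HH)$. Let $\bar J$ be the
image of $J$ in the quotient of $L_q$ by the terms of degree $>k$. The case
$q=0$ is clear from (\ref{split}). For $q\ge1$, Proposition \ref{rho} gives
$$\rk M_k\le s+\dim\bar J/[X_1,\bar J]=s+\dim\ker(\ad X_1|_{\bar J}).$$
By Lemma \ref{lie} this kernel lies in $L_{q,k}$, which proves the first bound.

For $q\ge1$ we have $w(q+1,k)>w(q,k)$, because $(\ad X_1)^{k-1}X_{q+1}\ne0$. So
$s+w(q,k)\le w(r,k)$. For $q=0$ we use $w(r,1)=r$, and
$w(r,k)\ge w(r,2)=\binom r2\ge r$ for $k\ge2$.

2. If the canonical map is injective, Proposition \ref{rho} and Lemma
\ref{cramer} give (\ref{ab}).

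Conversely, suppose that all generating functions are Abelian integrals. For
$a\in\C[t]^q$ we construct forms
$$\Omega_1(a)=\sum_ia_i(f)\eta_i,\qquad \Omega_j(a)=\sum_m m(a)(f)\,\theta_m .$$
Here $m$ runs over finitely many monomials of degree $j$ in
$\C\{X_1,\dots,X_q\}$, and $\theta_m$ is a polynomial form divided by a
polynomial in $f$, independent of $a$. We require, for each $n$, a nonzero
polynomial $D_n$ with the following property:
\begin{quote}
for all $a\in D_n\C[t]^q$, the unfolding $df=\sum_{j\le n}\e^j\Omega_j(a)$ is
polynomial and has $\P_{l_0}(t)=t+O(\e^{n+1})$.
\end{quote}
For $n=1$ this holds with $D_1=1$. Suppose that it holds for $n$. Near a loop
$l(t)$ avoiding the poles, and parametrized by $\varphi$, the unfolding is an
equation $dt/d\varphi=\sum\e^jR_j$. Each $R_j$ is a homogeneous differential
polynomial of degree $j$ in $a$, with coefficients depending on $t,\varphi$.
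Solving order by order, we find that the coefficient of $\e^{n+1}$ in
$\P_{l_0}$ is a finite sum
$$\sum_{\deg m=n+1}m(a)K_m(t)$$
with $K_m$ independent of $a$. By hypothesis this sum is an Abelian integral,
possibly zero, for every $a\in D_n\C[t]^q$. At a point where $D_n\ne0$ the jet
of $a$ is arbitrary. Hence the vectors $(m(a))_m$ have full rank over $\C(t)$,
and each $K_m$ is an Abelian integral. Write $K_m=-\int_{l(t)}\theta_m$. This
defines $\Omega_{n+1}$, which cancels the term of order $n+1$. We take for
$D_{n+1}$ the product of $D_n$ and a high power of the new denominators.

Now let $P\in J$ have a nonzero lowest part $P_n$, of degree $n$. Applying
Proposition \ref{rho} to the $n$-th unfolding gives $P_n(\Pi a)=0$ for all
$a\in D_n\C[t]^q$. This contradicts Lemma \ref{jets} for the matrix $D_n\Pi$.
Thus $J=0$.

3. In the real case the $\eta_j$ can be chosen real. For real $a$ the functions
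$K_m$ are real, so each $\theta_m$ can be replaced by its real part. The
argument above then uses only real unfoldings. $\Box$

\subsection{Nondegenerate centers}

\begin{theorem}\label{center}
Let $f$ be real, with connected typical fiber, and let $l(t)$, $t\in\Sigma$, be
the ovals around a nondegenerate center. The following are equivalent.
\begin{enumerate}
\item[(a)] The generating function of every real unfolding is an Abelian
integral.
\item[(b)] For some typical $t_0\in\Sigma$ there is a nonconstant morphism
$\Phi:\Gamma\to C$ to a smooth affine curve such that $\Phi_*\O=\{1\}$ and
$E=\Phi^*H^1(C,\C)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks.}
\begin{enumerate}
\item Condition (b) is a composition condition of the kind studied by
Christopher and Marde\v si\'c \cite{CM}. The theorem is analogous to the
Castelnuovo--de Franchis theorem. The case $C=\C$ is that of an orbit spanning
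the homology.
\item Nondegeneracy is needed. For $f=x^4+y^4$ the orbit consists of $l_0$ and
$il_0$. These are independent in homology, as the forms $x\,dy$ and $x^3dy$ show.
So $J=0$ and $q=7$. A map as in (b) would have degree one, since
$\chi(\Gamma)=-8$ and $\chi(C)=-6$. But $l_0$ is not contractible in the compact
quartic, because $\int_{l_0}dx/y^3\ne0$.
\end{enumerate}

We first recall the Hodge theory that we use. For a smooth pointed curve $Y$,
let $A_n(Y)$ be the space of functions on $\pi_1(Y)$ which vanish on the
$(n+1)$-st power of the augmentation ideal. The {\it symbol} of $u\in A_n(Y)$ is
the element
$$(g_1,\dots,g_n)\mapsto u\big((g_1-1)\cdots(g_n-1)\big)$$
of $H^1(Y)^{\otimes n}$. It vanishes exactly when $u\in A_{n-1}(Y)$. Paths from
$a$ to $b$ give similar spaces $A_n(Y;a,b)$.
\begin{enumerate}
\item[(H1)] These spaces carry functorial mixed Hodge structures, and
$A_1(Y)=\C\oplus H^1(Y)$. The product, the coproduct and the symbol are
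morphisms. An iterated integral of $n$ logarithmic forms lies in $F^nA_n$
\cite{H}. As $F^nA_{n-1}=0$, it is the only element of $F^nA_n$ with its symbol.
\item[(H2)] In a topologically locally trivial algebraic family, these spaces
are relative cohomology groups \cite[\S3]{DG}. Hence they form an admissible
variation of mixed Hodge structure over $\Z$; see \cite{BE}.
\item[(H3)] The monodromy invariants of an admissible variation form a constant
subvariation \cite{SZ}. At a normal crossing of the boundary there is, after a
local ramified covering, a limit mixed Hodge structure. It is functorial and
compatible with tensor products, and the logarithms of the local monodromies
are morphisms of type $(-1,-1)$ \cite{K}.
\end{enumerate}
For a mixed Hodge structure $V$ with Deligne bigrading $I^{p,p'}$, we put
$V^{(p)}=\bigoplus_{p'}I^{p,p'}$. This grading splits $F$ and is respected by
morphisms and tensor products. Let $A_n^\O\subset A_n(\Gamma)$ consist of the
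functions which factor through $\pi/\O$.

\begin{lemma}\label{hodge}
If $l_0$ vanishes at a nondegenerate critical point, then $A_n^\O$ is a mixed
Hodge substructure. In particular, so is $E$.
\end{lemma}
{\bf Proof.} We adapt the argument for the normality of monodromy groups in
\cite{An}. Take a line $\Lambda$ through $P_0$ transverse to $\Gamma$, and add
the critical values of $f|_\Lambda$ to $\Delta$. On
$X=f^{-1}(\C\setminus\Delta)$ consider the variation with fibers
$$V_b=\bigoplus_{a\in\Lambda,\ f(a)=f(b)}A_n\big(f^{-1}(f(b));a,b\big).$$
Near the critical point, $X$ is the complement of two crossing curves, and
$l_0$ is the quotient of their meridians. It acts unipotently on $V$, so its
fixed space is $\ker(N_1-N_2)$, where $N_1,N_2$ are the logarithms in (H3). The
group $\O$ is the normal closure of $l_0$ in $\pi_1(X)$. Therefore $U=V^\O$ is
the largest $\pi_1(X)$-invariant subspace of this kernel.

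The subspace $U$ is rational and the monodromy preserves a lattice. So the line
$\ell=(\det U)^{\otimes2}$ lies in the fixed part $W$ of
$(\bigwedge^{\dim U}V)^{\otimes2}$. Let $h$ belong to the Mumford--Tate group of
the limit structure. It preserves $W$ and $\ker(N_1-N_2)$. Thus $hU$ is again an
invariant subspace of this kernel, and $hU=U$.

It follows that $\ell$ is a substructure of $W$ in the limit. Since $W$ is
constant, the same is true at $P_0$. The Mumford--Tate group at $P_0$ then
preserves $\ell$, and hence $U$. The summand $a=P_0$ of $U$ is $A_n^\O$. $\Box$

\begin{lemma}\label{coc}
Suppose in addition that $J=0$. Let $\alpha\in F^1E$ and $\beta\in E^{(p)}$.
There are $u_n\in F^{n-1+p}A_n^\O$, with $u_1=\beta$, such that
$u=\sum_{n\ge1}\lambda^{n-1}u_n$ satisfies
\begin{equation}\label{cocycle}
u(gh)=u(g)+e^{\lambda\alpha(g)}u(h),\qquad g,h\in\pi .
\end{equation}
The symbol of $u_n$ is $\alpha^{\otimes(n-1)}\otimes\beta$.
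\end{lemma}
{\bf Proof.} The $2\times2$ matrices with zero second row form a Lie algebra
isomorphic to that of the affine vector fields. So there is a homomorphism on
$L_r/I=L_q$ sending $X_i$ to such a matrix with first row
$\lambda(\alpha(\delta_i),\beta(\delta_i))$. It gives a representation of
$\pi/\O$ by matrices
$$\begin{pmatrix}e^{\lambda\alpha}&\lambda u\\0&1\end{pmatrix}.$$
Multiplicativity of these matrices is equivalent to (\ref{cocycle}). It implies
that $u_n\in A_n$, with the stated symbol. Now replace each $u_n$ by its
component in $A_n^{(n-1+p)}$. This component lies in $A_n^\O$ by Lemma
\ref{hodge}. Equation (\ref{cocycle}) is preserved, because $\alpha$ is
homogeneous of degree one. $\Box$

\vspace{2ex}\noindent
{\bf Proof of Theorem \ref{center}.} By Theorem \ref{main}, (a) means that
$J=0$.

If (b) holds, then $\pi_1(C)$ is free of rank $q$. So $\Phi_*$ induces a
homomorphism $L_r\to L_q$ which kills $I$. On the subalgebra generated by
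$X_1,\dots,X_q$ it is an isomorphism, since it is one on linear parts. Hence
$J=0$.

Conversely, let $J=0$. If $E=0$, take $C=\C$. Suppose that $E\ne0$, and take
$P_0\in l_0$.

\vspace{1ex}\noindent{\it Step 1: the map $\Phi$.}
The substructure $E$ defines a quotient $\mathcal A$, with connected kernel, of
the generalized Albanese variety of $\Gamma$. We have $H^1(\mathcal A,\C)=E$,
and $H_1(\Gamma,\Z)\to H_1(\mathcal A,\Z)$ is onto. Factor $\Gamma\to\mathcal A$
as a surjection $\Phi:\Gamma\to C$ onto a smooth curve, followed by a
generically injective map. Then $E\subset\Phi^*H^1(C)$.

Complex conjugation preserves $\O$. Hence $\mathcal A$, $C$ and $\Phi$ are real,
and $F^1E$ has a basis of real logarithmic forms $\alpha_1,\dots,\alpha_g$.
Their primitives define a closed curve $z:l_0\to\R^g$, which lifts
$l_0\to\mathcal A$. For $\alpha=\sum c_i\alpha_i$ put $z_\alpha=\sum c_iz_i$.

Apply Lemma \ref{coc} with $p=1$. By (H1), $u_n$ is the iterated integral of
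$\alpha,\dots,\alpha,\beta$. It vanishes on $l_0$, so
\begin{equation}\label{mom}
\int_{l_0}z_\alpha^j\,\beta=0\qquad(\alpha,\beta\in F^1E,\ j\ge0).
\end{equation}
Thus every polynomial one-form on $\R^g$ has zero integral over $z(l_0)$, and by
approximation so does every continuous one.

The loop $\Phi(l_0)$ lies in a component of $C(\R)$, which is a line or a
circle. If it is a circle, some smooth form on $\mathcal A$ has nonzero integral
over its image, so $\Phi(l_0)$ has degree zero. In both cases $\Phi(l_0)$ is
contractible in $C(\R)$.

\vspace{1ex}\noindent{\it Step 2: the whole orbit is contracted.}
Let $K\subset\C$ be a countable algebraically closed field containing the
coefficients of $f$ and of the $\eta_j$. Choose $t_0\in\Sigma\setminus K$ such
that the $\eta_j$ span $E$. Then $\Gamma$, $F^1E$ and $\mathcal A$ are defined
over $K(t_0)$. The subfield $\C(C)\subset\C(\Gamma)$ does not depend on $P_0$, so
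it is defined over $K(t_0)$ too.

Since $t_0$ is transcendental over $K$, the map $\Phi$ belongs to an algebraic
family $\Phi_t:f^{-1}(t)\to C_t$. This family is topologically locally trivial
over a Zariski open set of the $t$-line containing $t_0$. Contractibility of
the image of a loop persists under transport. Hence $\Phi_*\O=\{1\}$, and
$E=\Phi^*H^1(C)$.

It remains to prove that $C$ is affine. Suppose that it is compact. Its genus
is then $g\ge1$. Extend $\Phi$ to the compactification $\bar\Gamma$, and let
$S\subset C$ consist of its critical values and the images of the punctures.

\vspace{1ex}\noindent{\it Step 3: a relation between the sheets of $\Phi$.}
Fix a non-real point $x_0\notin S$ and a class $\beta\in H^{0,1}(C)$. For
$\alpha\in F^1E$ take $u$ from Lemma \ref{coc}, with $p=0$. The group
$\pi_1(C\setminus x_0)$ is free, so the same construction gives a solution $u'$
of (\ref{cocycle}) on it, with $u_n'\in F^{n-1}A_n$.

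Pull both back to $\Gamma'=\Gamma\setminus\Phi^{-1}(x_0)$ and put $v=u-u'$. The
symbols cancel, so $v_1=0$ and $v_n\in F^{n-1}A_{n-1}(\Gamma')$. In particular,
$v_2$ is the integral of a logarithmic form $\theta(\alpha,\beta)$ on $\Gamma'$.
The series $v/\lambda$ satisfies (\ref{cocycle}). By (H1), $v_n$ is therefore
the iterated integral of $\alpha,\dots,\alpha,\theta(\alpha,\beta)$. Since
$v(l_0)=0$,
$$\int_{l_0}z_\alpha^j\,\theta(\alpha,\beta)=0\qquad(j\ge0).$$
Both $u_2$ and $u'_2$ are determined by their symbol modulo $F^1E$. So
$\theta(\alpha,\beta)$ is linear in $\alpha$ modulo $F^1E$. Put
$\theta_i=\theta(\alpha_i,\beta)$. Using (\ref{mom}) we obtain
\begin{equation}\label{div}
\sum_i\int_{l_0}(\partial_ih)(z)\,\theta_i=0
\end{equation}
when $h$ is a power of a linear form. It follows for all polynomials, and then
for all smooth functions $h$ on $\R^g$.

Let $\sigma$ be a short arc of $\Phi(l_0)$, away from a suitable finite set. The
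oval passes over $\sigma$ along local inverses $p_l$ of $\Phi$, with directions
$\epsilon_l=\pm1$. By Step 1, $\sum\epsilon_l=0$. We claim that
\begin{equation}\label{sheets}
\sum_l\epsilon_l\,p_l^*\theta_i=c\,\alpha_i\qquad\mbox{with $c$ constant.}
\end{equation}
Group the passages according to their image under $z$. Each image is an
embedded arc with a neighborhood meeting no other part of $z(l_0)$. Apply
(\ref{div}) to functions $h$ supported in that neighborhood. Those vanishing on
the arc show that the partial sums over the group equal $c\,dz_i$, for a
function $c$ independent of $i$. Then $\int c\,dh=0$ for all $h$, so $c$ is
constant. Adding over the groups gives (\ref{sheets}).

\vspace{1ex}\noindent{\it Step 4: the contradiction.}
Choose $\beta_j\in H^{0,1}(C)$ with $\int_C\alpha_i\wedge\beta_j=\delta_{ij}$,
and put $\theta=\sum_i\theta(\alpha_i,\beta_i)$. For $P\in\Phi^{-1}(S)$, let
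$\kappa(P)$ be the residue of $\theta$ at $P$ divided by the ramification index.
This function has three properties.

First, it is nonconstant on some fiber of $\Phi$. Indeed, the periods of
$\theta$ around the points over $x_0$ come from $u'$ alone, and all have the
same value $\pm g$. So $\kappa\ne0$ at some puncture of $\Gamma$. On the other
hand, $\kappa$ vanishes on $\Gamma$, which meets every fiber.

Second, it is invariant under the monodromy of the family $\Phi_t$. Indeed, the
logarithm of a small loop around a puncture has no linear part in $L_r/I$. Its
quadratic part lies in $\bigwedge^2E^*$, and the period of $\theta$ is the value
on it of $\sum\alpha_i\wedge\beta_i$. This tensor depends only on the cup
product of $C$.

For the third property, let $\mathbb P=\Phi_*\C$ be the permutation local system
on $C\setminus S$. (For its use in moment problems, see \cite{PM}.) Near each
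point of $S$, the function $\kappa$ defines a section of $\mathbb P$. Let
$\mathbb K$ be the subsystem generated by these sections and the constants.
Continue (\ref{sheets}) along an arbitrary path to a point of $S$, and compare
the logarithmic terms. We find that every section $\psi$ of $\mathbb K$ over
$\sigma$ satisfies $\sum\epsilon_l\psi(p_l)=0$.

Let $j:C\setminus S\to C$ be the inclusion. The direct summand
$H^1(C,j_*\mathbb K)$ of $H^1(C,j_*\mathbb P)=H^1(\bar\Gamma)$ is represented by
harmonic forms with values in $\mathbb K$. By the third property it vanishes on
$l_0$. By the second it is monodromy invariant. Hence it lies in $E=H^1(C)$.

By the first property, $\mathbb K=\C\oplus\mathbb K_0$ with $\mathbb K_0\ne0$. We
have shown that $H^1(C,j_*\mathbb K_0)=0$. The groups $H^0$ and $H^2$ vanish as
well, because $\bar\Gamma$ is connected. Thus
$$0=\chi(C,j_*\mathbb K_0)=(2-2g)\operatorname{rank}\mathbb K_0-\sum_{x\in S}d_x,$$
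where $d_x\ge0$ is the codimension of the local invariants at $x$. So $g=1$,
$C=\mathcal A$, and $\mathbb K_0$ is unramified. Then $\mathbb P$ contains a
nontrivial character of $\pi_1(C)$. By Frobenius reciprocity this character is
trivial on $\pi_1(\Gamma)$. This contradicts the surjectivity of
$H_1(\Gamma,\Z)\to H_1(\mathcal A,\Z)$. $\Box$

\section{Examples}

\subsection{Hyperelliptic Hamiltonians}

Let $\nu(r,k)$ be the maximum of $\rk M_k$ over all polynomials, loops and
unfoldings with the given $r$ and $k$.

\begin{theorem}\label{sharp}
Let $r\ge4$ be even.
\begin{enumerate}
\item Suppose that $r^2\ge(2k-1)!!$. Then $\nu(r,k)=w(r,k)$ for odd $k$, and
$0\le w(r,k)-\nu(r,k)<(k-1)!!$ for even $k$.
\item We have $\nu(r,k)\ge\binom{r/2}{k}$. If $8\le r\le k\le r^3$, then
$\nu(r,k)\ge\exp(c\sqrt{rk})$ with an absolute constant $c>0$.
\end{enumerate}
\end{theorem}
Part 2 should be compared with (\ref{est}). We do not claim sharpness when $r$
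is fixed and $k\to\infty$.

\vspace{2ex}\noindent
{\bf Proof.} Take $f=y^2+p(x)$, where $p$ has degree $r+1$ and $r$ distinct
critical values. The monodromy group of $H=H_1(\Gamma,\C)$ is Zariski dense in
$Sp(H)$ \cite{AC}. For an integer combination $P\in L_{r,k}$ of brackets, there is
a product of commutators $l_0$ with $\log l_0=P+\cdots$. The unfolding
$df=\e\omega$ then has
$$g_*M_k=(gP)\Big(\int_{\delta_1}\omega,\dots,\int_{\delta_r}\omega\Big);$$
compare \cite{GMN}. By Lemma \ref{jets}, we can choose $\omega$ so that this
evaluation is injective on $L_{r,k}$. Then $\rk M_k$ is the dimension of the
$Sp(H)$-module generated by $P$. This dimension is maximal on a Zariski open set
of $P$, which contains integer points. So $\nu(r,k)$ is at least the dimension
of every cyclic submodule of $L_{r,k}$.

1. The module $L_{r,k}$ is a quotient of $H^{\otimes k}$. The invariants of
$H^{\otimes2k}$ are spanned by the $(2k-1)!!$ pairings. Hence each multiplicity
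in $L_{r,k}$ is at most $\sqrt{(2k-1)!!}\le r$. Every nontrivial irreducible
module has dimension at least $r$, and a semisimple module is cyclic when no
irreducible occurs more often than its dimension. So $L_{r,k}$ becomes cyclic
once all but one of its trivial summands are removed. There are no such
summands for odd $k$, and at most $(k-1)!!$ for even $k$.

2. The group $Sp(H)$ induces all linear automorphisms of a Lagrangian subspace.
Permuting a basis of that subspace in $[X_1,[X_2,\dots,X_k]\dots]$ gives
$\binom{r/2}k$ elements of different multidegrees.

For the second bound put $h=\lfloor r/4\rfloor-1$ and
$n=\min(h,\lfloor\sqrt{k/4h}\rfloor)$. Take independent elements $A$, $B$,
$U_1,\dots,U_h$, $V_1,\dots,V_h$ of the Lagrangian subspace. We use the classical
identity
$$\sum_{\tau\in S_3}\operatorname{sgn}\tau\,
\ad Z_{\tau1}\ad Z_{\tau2}\ad Z_{\tau3}=-2\operatorname{Wr}(Z_1,Z_2,Z_3),$$
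whose right-hand side is multiplication by a Wronskian. It shows that
$$P_0=A\prod_{i=1}^h\prod_{j=0}^{n-1}\operatorname{Wr}\big(A,B,(\ad A)^jU_i\big)$$
is a Lie element. Its degree is $1+hn(n+5)/2\le4hn^2\le k$.

Apply the substitutions $U_i\mapsto U_i+\sum_lc_{il}V_l$. Then put $A=1$, $B=t$,
$V_l=t^{l+1}$ and evaluate at $t=0$. The results are the polynomials
$$\prod_{i,j}\big(U_i^{(j+2)}(0)+(j+2)!\,c_{i,j+1}\big),$$
which span a space of dimension $2^{hn}$. A power of $\ad A$ raises the degree
to $k$. It is injective and commutes with the substitutions. Thus
$\nu(r,k)\ge2^{hn}\ge\exp(c\sqrt{rk})$. $\Box$

\subsection{Real centers with dihedral symmetry}

The loops used above are complex. We now obtain large orders on real ovals,
using rotational symmetries of higher order than those in the examples of
\cite{GI}.

\begin{theorem}\label{real}
Let $k\ge3$ and $m\ge2$. There are a real polynomial $f$ of degree
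$\max(2k-2,4m)$ with a nondegenerate center, and a real polynomial form
$\omega$, with the following property. The generating function of $df=\e\omega$
along the ovals around the center is $M_k$, and
$$\rk M_k\ge\binom{m+k-2}{k}.$$
\end{theorem}
For $k=2m+1$ the degree is $d=4m$, and the bound is $(27/4)^{d/4}d^{-O(1)}$. This
exceeds $1.6^d$ for large $d$.

\vspace{2ex}\noindent
{\bf Proof.} Put $n=k-1$, $\varrho=x^2+y^2$, $Y=\operatorname{Im}(x+iy)^n$ and
$$f=Y^2+p(\varrho).$$
Here $p$ is a real polynomial of degree $2m$ close to $-(1-\varrho)^{2m}$, with
simple real roots and distinct critical values. The polynomial $f$ is invariant
under the rotation $R$ through $\pi/n$ and the reflection
$\sigma(x,y)=(x,-y)$.

The map $(\varrho,Y)$ is finite. It ramifies along lines on which
$f=\varrho^n+p(\varrho)$ is nonconstant. So $f$ has isolated critical points, and
its typical fiber is connected.

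The origin is a nondegenerate minimum. Along each ray, $f$ increases until
$\varrho$ reaches the first root of $p$. Hence the ovals around the origin exist
for $p(0)<t\le0$. Take a typical $t_0<0$ very close to $0$, and let
$a_1<\dots<a_{2m}$ be the roots of $p-t_0$.

\vspace{1ex}\noindent{\it The unfolding.}
Put $\eta=x\,dy-y\,dx$ and
$$\omega=A(f,\varrho)\,y\,\eta+B(f,\varrho)\,Y\,d\varrho,$$
with real polynomials $A,B$ to be chosen. We first show that the displacement
map is $O(\e^k)$. Consider the larger family
$$df=A\,(\lambda_1x+\lambda_2y)\,\eta+\lambda_3B\,Y\,d\varrho .$$
Both symmetries preserve this family. The lowest nonzero homogeneous part in
$\lambda$ of the displacement map does not depend on the base point. So it is
invariant under $R$, and it changes sign under $\sigma$, which reverses the oval.

Put $\zeta=\lambda_2+i\lambda_1$. Then $\sigma$ sends $(\zeta,\lambda_3)$ to
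$(\bar\zeta,-\lambda_3)$. The monomial $\zeta^a\bar\zeta^b\lambda_3^c$ is
$R$-invariant exactly when $a-b+nc\equiv0\pmod{2n}$. In degree at most $n$ this
forces $c$ to be even and $a=b$, so the monomial is $\sigma$-invariant. Thus the
lowest part has degree at least $n+1=k$.

\vspace{1ex}\noindent{\it Loops in the orbit.}
Near $(1,0)$ the functions $\varrho,Y$ are coordinates. Fix a small closed disc
$D$ about $\varrho=1$, and then a small $\tau>0$. Take $p$ so close to
$-(1-\varrho)^{2m}$ that its critical values lie in $|t|<\tau$, and the roots of
$p-t$ lie inside $D$ for these $t$. Put
$$S_t=\{Y^2+p(\varrho)=t,\ \varrho\in D\}.$$
The oval meets $S_{t_0}$ in the preimage of a real segment from $\partial D$ to
$a_1$. It meets each $R^jS_{t_0}$, $0\le j<2n$, in the rotated arc. Its other
$2n$ arcs are close to compact arcs in the smooth part of
$Y^2=(1-\varrho)^{2m}$. They therefore vary continuously, without monodromy, on
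the whole disc $|t|<\tau$.

Since $p$ has distinct critical values, loops in this disc realize all braids
of the roots in $D$. The braid group is transitive on simple arcs from the
given boundary point to a root. So we may replace the segment by an arc which
crosses $[a_{2i-1},a_{2i}]$ once for $i=1,\dots,m-1$, in this order, and ends at
$a_{2m-1}$. Call the resulting loop of the orbit $\gamma_0$.

Let $\delta_i\subset S_{t_0}$ now denote the cycle over $[a_{2i-1},a_{2i}]$. In
$S_{t_0}$ the loop $\gamma_0$ crosses
$\delta_1,\dots,\delta_{m-1},\delta_m,\delta_{m-1},\dots,\delta_1$. The
holomorphic involution $\sigma$ reverses both the arc and $\delta_i$, so the two
crossings of $\delta_i$ have the same sign. A half-twist of the $i$-th segment
lifts to the Dehn twists along all the $R^j\delta_i$. With suitable
orientations, the orbit therefore contains, for each $e\in\Z^m$, the loop
$$\gamma_e=\prod_{j=0}^{2n-1}\big(\delta_{1j}^{e_1}\cdots\delta_{m-1,j}^{e_{m-1}}\,
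\delta_{mj}^{e_m}\,\tilde\delta_{m-1,j}^{e_{m-1}}\cdots\tilde\delta_{1j}^{e_1}\big)
\cdot\gamma_0 .$$
Here $\delta_{ij}$ and $\tilde\delta_{ij}$ are based loops, independent of $e$ and
freely homotopic to $R^j\delta_i$.

\vspace{1ex}\noindent{\it The periods.}
Put $\varphi_j=\pi j/n$. The form $Ay\eta$ is $\sigma$-invariant, so its integral
over $\delta_i$ is zero. Hence
\begin{equation}\label{per}
\int_{R^j\delta_i}\omega=U_i\sin\varphi_j+(-1)^jV_i,\qquad
U_i=\int_{\delta_i}Ax\eta,\quad V_i=\int_{\delta_i}BY\,d\varrho .
\end{equation}
The functionals $c\mapsto\int_{\delta_i}c(\varrho)x\eta$ on polynomials are given
by nonzero measures on disjoint real segments. They are linearly independent by
the Weierstrass theorem. The same holds with $Yd\varrho$ in place of $x\eta$. By
Lemma \ref{jets}, real $A,B$ can be chosen so that evaluation at $(U,V)$ is
injective on any given finite-dimensional space of differential polynomials.

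\vspace{1ex}\noindent{\it The branches.}
The coefficient of $\e^k$ in $\P_{\gamma_e}$ is a branch of $M_k$. It is a
polynomial in $e$ of degree at most $k$, whose coefficients lie in the span of
the branches. To compute its part of degree $k$, we may omit $\gamma_0$ and
replace each factor with exponent $e_i$ by the time $\e e_i$ flow of the vector
field (\ref{per}). So the coefficient of $e^b$, $|b|=k$, is a differential
polynomial $Q_b(U,V)$, independent of $A,B$. It has degree $b_i$ in $(U_i,V_i)$,
and therefore the nonzero $Q_b$ are linearly independent.

We claim that $Q_b\ne0$ if the last nonzero entry $b_i$ of $b$ equals $1$.
Substitute $U_1=\dots=U_{i-1}=t$, $V_i=1$, and zero for the other variables. Put
$h=\e(e_1+\dots+e_{i-1})$. The $j$-th block of $\gamma_e$ becomes a translation
by $c(-1)^j\e e_i$, with $c=1$ or $2$, between two dilations by
$\exp(h\sin\varphi_j)$. Since $\sum\sin\varphi_j=0$, the composition of all blocks
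is the translation by
$$c\,\e e_i\sum_{j=0}^{2n-1}(-1)^j\exp(hc_j),$$
where
$$c_j=\sin\varphi_j+2\sum_{l>j}\sin\varphi_l=(\cos\varphi_j-1)\cot\frac{\pi}{2n}.$$
The sequence $(-1)^j=\cos n\varphi_j$ is orthogonal to the lower harmonics. Hence
$$\sum_j(-1)^jc_j^n=2^{2-n}n\cot^n\frac{\pi}{2n}\ne0 .$$
As $h^n$ contains every monomial of degree $n$ in $e_1,\dots,e_{i-1}$, the claim
follows.

The number of such $b$ is
$$\sum_{i=2}^m\binom{n+i-2}{n}=\binom{m+k-2}{k}.$$
Choose $A,B$ so that the corresponding functions $Q_b(U,V)$ are independent.
Then $M_k\not\equiv0$, and $\rk M_k$ is at least this number. $\Box$

\vspace{2ex}\noindent
{\bf Remark.} For $2m>n$, the Riemann--Hurwitz formula for $\varrho:\Gamma\to\C$
gives $r=8nm-4n+1$. So for each fixed $k\ge3$ these examples have
$\rk M_k\ge c_kr^k$ with $c_k>0$. The exponent $k$ in the upper bound is thus
attained even for real unfoldings of nondegenerate centers.

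\end{document}
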